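\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{problem}{Problem}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\begin{document}

\title{Large order solitons and breathers with several poles of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High-order solitons of the focusing nonlinear Schr\"odinger equation belong to multiple poles of the scattering data. Their far-field limit is known for one pair of poles. For two imaginary pairs, Ling and Zhang described five regions by means of numerically computed $g$-functions. We treat any number $m$ of poles in arbitrary position, with no numerical input. The $g$-function comes from a three-phase variational problem that has a unique solution at every point of the far-field plane, and its genus is at most $2m-1$. We prove theta function asymptotics at every regular point. Almost every point is regular for all poles if $m\le2$, and for almost all poles if $m\ge3$. For breathers the genus $2m-1$ is always attained. For the poles $\ii$ and $k\ii$ we find a sixth region, of genus two, and determine exactly when it meets the time axis. It does so for $k=2$, the example of Ling and Zhang.
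\end{abstract}

\maketitle

\section{Introduction}
The focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\ii q_t+\tfrac12q_{xx}+|q|^2q=0
\end{equation}
is integrable, and its reflectionless solutions are labelled by the poles of the scattering data. Simple poles give multi-solitons and multiple poles give high-order solitons. Poles with a common real part form bound states, called breathers. The double-pole solution goes back to Zakharov and Shabat \cite{ZS}. The large time behavior at a fixed order was studied by Olmedilla \cite{Ol} and settled by Schiebold \cite{Sch}.

When the order $n$ tends to infinity, a Painlev\'e-III profile appears near the origin \cite{BB,BLM}. In the far field, where $x$ and $t$ are proportional to $n$, Bilman, Buckingham and Wang \cite{BBW} found four regions for a single pair of poles. Bilman and Miller \cite{BM} analyzed high-order rogue waves on the same scale. Ling and Zhang \cite{LZ} considered the two pairs $\pm\ii$, $\pm k\ii$ and reported five regions: exponential decay, algebraic decay, and genus zero, one and three. A genus-two region was later found for a different family, the Kuznetsov-Ma breathers on a nonzero background \cite{LZ2}.

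These works use the Deift-Zhou method \cite{DZ} with a $g$-function \cite{DVZ}. In \cite{LZ} the branch points are computed numerically, and the sign conditions are read from contour plots at sample points. So it was not known whether the $g$-functions exist throughout their regions, or whether the list of regions is complete. We know of no far-field result for three or more pairs of poles.

In related problems, $g$-functions have been obtained from max-min energy problems \cite{KR,KS,BT2} or by deformation \cite{Be}. Here we use a harmonic map to a tree with three legs. Such maps are studied in \cite{GS} and, as segregated states, in \cite{CTV}. Their connection with quadratic differentials is developed in \cite{Wo,GW}, and with WKB analysis in \cite{KNPS}. Section \ref{sec:g} adapts these ideas and includes the proofs. We also replace lenses by smooth interpolation, as in the $\bar\partial$ method of McLaughlin and Miller \cite{MM}.

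This work makes four contributions. (i) For any number of poles, the $g$-function exists and is unique at every point. (ii) One asymptotic formula covers all genera and all configurations of contours, and it also holds at the regular points of the transition curves. (iii) The genus is at most $2m-1$, and every breather attains this bound. In particular the genus-three region of \cite{LZ} exists for all $k>1$. (iv) The list of five regions in \cite{LZ} is incomplete, because there is also a region of genus two.

\subsection{The Darboux representation of high-order breathers}
Fix distinct points $\lambda_1,\dots,\lambda_m$ in the upper half plane $\C_+$, positive integers $\nu_1,\dots,\nu_m$, and a vector $\mathbf c=(c_1,c_2)^{\rm T}$ with $c_1c_2\neq0$. The Darboux matrix $\mathbf T^{[n]}(\lambda;x,t)$ is a product of factors
\[
\mathbb I-\frac{\lambda_j-\lambda_j^*}{\lambda-\lambda_j^*}\,\mathbf P,
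\]
with $n\nu_j$ factors for each $j$. To find the next factor, multiply $\ee^{-\ii\lambda(x+\lambda t)\sigma_3}\mathbf c$ by the preceding ones, and let $\mathbf P$ be the orthogonal projector onto the first nonzero Taylor coefficient at $\lambda_j$. Then
\[
q^{[n]}(x,t)=2\ii\lim_{\lambda\to\infty}\lambda\,\mathbf T^{[n]}_{12}(\lambda;x,t)
\]
solves \eqref{nls} \cite{GLL,LZ}. We call it a breather when all poles are imaginary. The solutions of \cite{LZ} have $m=2$, $\lambda_1=\ii$, $\lambda_2=k\ii$ and $\nu_1=\nu_2=c_1=c_2=1$.

Put $x=n\chi$, $t=n\tau$ and
\[
\theta=\chi\lambda+\tau\lambda^2,\qquad b=\prod_j\Big(\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*}\Big)^{\nu_j},\qquad G=-\tfrac12\log|b|,\qquad D=\prod_j(\lambda-\lambda_j)(\lambda-\lambda_j^*).
\]
By construction, $\mathbf\Psi=\mathbf T^{[n]}\ee^{-\ii n\theta\sigma_3}$ is analytic in $\overline{\C_+}$ and satisfies
\begin{equation}\label{psi}
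\mathbf\Psi\text{ is unitary on }\R,\qquad\det\mathbf\Psi=b^n,\qquad\mathbf\Psi\mathbf c=\OO\big((\lambda-\lambda_j)^{n\nu_j}\big).
\end{equation}

\subsection{The phase problem and the model Riemann-Hilbert problem}
The first column of $\mathbf\Psi$ is small at infinity where $\Im\theta<0$, the second where $\Im\theta>0$, and $\mathbf\Psi\mathbf c$ is small near the poles. The next problem divides $\C_+$ among these three vectors.

\begin{problem}\label{pb}
(The phase problem) Find continuous functions $u_1,u_2,u_3\ge0$ on $\overline{\C_+}\setminus\{\lambda_1,\dots,\lambda_m\}$ with the following properties, where $u=u_1+u_2+u_3$ and $w_\alpha=u-2u_\alpha$.
\begin{itemize}
\item {\bf Segregation:} At each point at most one $u_\alpha$ is positive, and $u=0$ on $\R$.
\item {\bf Subharmonicity:} $w_1,w_2,w_3$ are subharmonic in $\C_+\setminus\{\lambda_1,\dots,\lambda_m\}$.
\item {\bf Poles:} $u_3-G$ is bounded near each $\lambda_j$.
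\item {\bf Normalization:} $|u_2-u_1-\Im\theta|+u_3\to0$ as $\lambda\to\infty$.
\end{itemize}
\end{problem}

The leading term will come from the standard finite-gap problem \cite{KoS,BT1}. Let $a_0,\dots,a_g\in\C_+$ be distinct. Let $\Sigma_l$ be disjoint Schwarz-symmetric arcs oriented from $a_l^*$ to $a_l$, and let $\phi_0,\dots,\phi_g$ be real.

\begin{rhp}\label{rh}
(The finite-gap problem) Find a $2\times2$ matrix $\mathbf N(\lambda)$ with the following properties.
\begin{itemize}
\item {\bf Analyticity:} $\mathbf N$ is analytic off the arcs, with at most inverse fourth root singularities at their ends.
\item {\bf Jump condition:} $\mathbf N_+=\mathbf N_-\begin{bmatrix}0&\ee^{\ii\phi_l}\\-\ee^{-\ii\phi_l}&0\end{bmatrix}$ on $\Sigma_l$.
\item {\bf Normalization:} $\mathbf N\to\mathbb I$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}
We allow $g=-1$, in which case there are no arcs and $\mathbf N=\mathbb I$.

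\subsection{Outline of this work}
Section \ref{sec:res} states the results. Section \ref{sec:g} constructs the $g$-function, and section \ref{sec:asy} proves the asymptotic formula. Section \ref{sec:exc} shows that the exceptional set is small. Section \ref{sec:two} treats breathers near the time axis and finds the genus-two region. The appendix solves RHP \ref{rh}.

\section{The main results}\label{sec:res}
\begin{theorem}\label{t1}
(The $g$-function) For every $(\chi,\tau)\in\R^2$, Problem \ref{pb} has exactly one solution, and it depends continuously on $(\chi,\tau)$. Moreover
\[
Q:=-4(\partial_\lambda u)^2=P(\lambda)/D(\lambda)^2,
\]
where $P$ is a real polynomial of degree at most $4m+2$ that is nonnegative on $\R$. If $(\chi,\tau)\ne(0,0)$, then $u=|\Im h|$, where $h'=\sqrt Q$ and $h=\theta+\OO(\lambda^{-1})$ at infinity. In this case the zeros $a_0,\dots,a_g$ of $Q$ of odd order in $\C_+$ satisfy $-1\le g\le2m-1$.
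\end{theorem}

The $g$-function in the sense of \cite{LZ} is $h-\theta-\frac\ii2\log b$, and $g$ is the genus. The set $Z=\{u=0\}$ turns out to be a finite graph. Its \emph{vertices} are the zeros of $Q$ on $Z$, and they include all the $a_l$. The components of $\{u_\alpha>0\}$ are the \emph{faces of color} $\alpha$.

\begin{definition}
A point $(\chi,\tau)\neq(0,0)$ is \emph{regular} if every nonreal vertex is a simple or double zero of $Q$. It is \emph{generic} if $\tau\ne0$, every nonreal vertex is a simple zero, and every real vertex is a double zero. A vertex is \emph{active} if it is real and touches color $3$, or if it is a nonreal double zero and touches all three colors.
\end{definition}

\begin{theorem}\label{t2}
(The genus-$g$ region) Let $(\chi,\tau)$ be regular. Put $\phi_l=\omega_l-n\kappa_l$, where the real numbers $\kappa_l,\omega_l$ are given by \eqref{phases} and do not depend on $n$. Put $\mathbf z=\frac1{2\pi}(\phi_1-\phi_0,\dots,\phi_g-\phi_0)$. Then, as $n\to\infty$,
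\begin{equation}\label{main}
q^{[n]}(n\chi,n\tau)=-\ii\,\ee^{\ii\phi_0}\Big(\sum_{l=0}^g\Im a_l\Big)\frac{\Theta(\mathbf d+\mathbf A_\infty)\,\Theta(\mathbf d-\mathbf A_\infty+\mathbf z)}{\Theta(\mathbf d-\mathbf A_\infty)\,\Theta(\mathbf d+\mathbf A_\infty+\mathbf z)}+\OO(\varepsilon_n).
\end{equation}
Here $\Theta$, $\mathbf d$, $\mathbf A_\infty$ are defined in the appendix, and the denominator never vanishes. The quotient is $1$ if $g=0$, and the leading term is $0$ if $g=-1$. The error is
\[
\varepsilon_n=\begin{cases}
n^{-1/p},&\text{if there are active vertices, and their largest order as zeros of $Q$ is }2p-2,\\
n^{-1},&\text{if there are none and }g\ge0,\\
\ee^{-\mu n}\ (\mu>0),&\text{if there are none and }g=-1.
\end{cases}
\]
\end{theorem}

At a generic point the first case has $p=2$. For two poles this leaves six regimes: exponential decay, decay of order $\OO(n^{-1/2})$, and $g=0,1,2,3$.

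\begin{theorem}\label{t3}
(The exceptional set)
\begin{enumerate}
\item[(a)] The generic points form an open set, on which $g$ is locally constant and \eqref{main} is locally uniform.
\item[(b)] If $m=1$, every point other than the origin is regular. If $m=2$, almost every point is regular, whatever the poles and the $\nu_j$.
\item[(c)] For any $m$ and $\nu_j$, and for almost every $(\lambda_1,\dots,\lambda_m)\in\C_+^m$, almost every point is generic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t4}
(The genus-$(2m-1)$ region) Let $\lambda_j=\ii k_j$ with $0<k_1<\dots<k_m$. There are times $\tau_0,\dots,\tau_{m-1}\in(0,\infty)$ such that every point $(0,\tau)$ with $\tau>0$ is regular, is generic unless $\tau$ is one of the $\tau_j$, and has genus
\[
g=\mathbf 1_{\{\tau>\tau_0\}}+2\,\#\{j\ge1:\tau>\tau_j\}.
\]
In particular, an open region of genus $2m-1$ contains the half-line $\chi=0$, $\tau>\max_j\tau_j$.
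\end{theorem}

\begin{theorem}\label{t5}
(The genus-two region) Let $\lambda_1=\ii$, $\lambda_2=k\ii$ with $k>1$, and $\nu_1=\nu_2=1$. Let $k_*$ be the only zero in $(1,\infty)$ of the increasing function
\[
\Xi(k)=\frac{1+k^2}{2k}-\log\frac{k+1}{k-1}.
\]
If $k>k_*$, then $\tau_1<\min(\tau_0,1/k)$, and an open region of genus two contains the segment $\chi=0$, $\tau_1<\tau<\tau_0$. If $k\le k_*$, then $\tau_0=1/k\le\tau_1$, with equality only for $k=k_*$, and the genus on the positive time axis is never two.
\end{theorem}

Since $\Xi(2)=\frac54-\log3>0$, the example $k=2$ of \cite{LZ} has a genus-two region. In \cite{LZ} the genus-zero region ends where two real zeros of $h'$ merge. On the time axis that criterion gives $\tau=1/k$ (see section \ref{sec:two}). For $k>k_*$ the genus-zero phase loses its sign condition earlier, at $\tau_1$.

Three things are not done here. We do not compute the explicit $n^{-1/2}$ terms, which \cite{LZ} gives in two regions. Formula \eqref{main} holds on transition curves but is not claimed to be uniform across them. For $m\ge3$ we do not exclude a null set of pole configurations for which the non-regular points have positive area.

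\section{The $g$-function}\label{sec:g}
We prove Theorem \ref{t1}. Since $2u_1=w_2+w_3$, and similarly for the other indices, each $u_\alpha$ is subharmonic. Where $u_\alpha>0$ it equals $-w_\alpha$, so it is harmonic there.

\subsection{Uniqueness}
Let $\tilde u_\alpha$ be a second solution and $\rho=\sum_\alpha|u_\alpha-\tilde u_\alpha|$. At a point where $\rho>0$ we may assume, after exchanging the solutions, that $u_\alpha>\tilde u_\alpha$ for some $\alpha$. Near that point $\rho=u_\alpha+\tilde w_\alpha$, which is subharmonic. So $\rho$ is subharmonic off the poles. It is bounded near the poles and vanishes on $\R$ and at infinity. Hence $\rho=0$.

\subsection{Existence}
For large $L$ let $\Omega_L=\{\lambda\in\C_+:|\lambda|<L,\ |\lambda-\lambda_j|>1/L\text{ for all }j\}$. Prescribe the values $(0,0,G-|\Im\theta|)$ on the small circles. On the rest of the boundary prescribe $(\max(-\Im\theta,0),\max(\Im\theta,0),0)$. Minimize $\sum_\alpha\iint|\nabla u_\alpha|^2$ among nonnegative segregated $H^1$ triples with these values. The constraint is preserved under almost everywhere convergence, so a minimizer exists. At almost every point at most one gradient is nonzero, so the energy equals $\iint|\nabla w_\alpha|^2$ for each $\alpha$. The minimizer has three properties.

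\emph{Subharmonicity.} Let $\varphi\ge0$ be a test function. Replace $u_\alpha$ by $\max(\varphi-w_\alpha,0)$, and each other $u_\beta$ by $\max(u_\beta-\varphi,0)$. The new triple is admissible, and $w_\alpha$ becomes $w_\alpha-\varphi$. Taking small multiples of $\varphi$ gives $\iint\nabla w_\alpha\cdot\nabla\varphi\le0$.

\emph{Bounds.} The subharmonic functions $w_1-\Im\theta-G$ and $w_2+\Im\theta-G$ are nonpositive on the boundary, hence inside. Together these two inequalities say that
\begin{equation}\label{bound}
|u_2-u_1-\Im\theta|+u_3\le G.
\end{equation}
The subharmonic function $w_3+G$ equals $|\Im\theta|$ on the small circles. By \eqref{bound} it is bounded above on fixed circles around the poles, uniformly in $L$. Hence $G-K\le u_3\le G$ near the poles, with $K$ independent of $L$.

\emph{Analyticity of $Q$.} Extend $u$ evenly across $\R$, so that $Q=-4(\partial u)^2$ satisfies $Q(\lambda^*)=Q(\lambda)^*$. Compose the minimizer with the flow of a vector field $V$ that has compact support in $\Omega_L\cup(-L,L)$ and is real on $\R$. Minimality gives $\Re\iint_{\Omega_L}Q\,\bar\partial V=0$. By symmetrizing $V$, the same holds on the doubled domain for every test function $V$. By Weyl's lemma $Q$ is holomorphic there. Now $|Q|=|\nabla u|^2$, and $u$ is nonnegative and subharmonic. The mean value property and Caccioppoli's inequality give
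\begin{equation}\label{cacc}
|Q(z)|\le Kr^{-2}\sup_{|\lambda-z|<r}u^2
\end{equation}
for every disk in the doubled domain.

By \eqref{bound} and \eqref{cacc} the minimizers are locally uniformly Lipschitz. A subsequence therefore converges locally uniformly to a solution of Problem \ref{pb} that satisfies the same bounds. For both the minimizers and the limit we have $u_\alpha\Delta u_\alpha=0$, that is, $\Delta u_\alpha^2=2|\nabla u_\alpha|^2$. So the local energies converge, and the gradients converge in $L^2_{\rm loc}$. Thus $-4(\partial u)^2$ is holomorphic for the limit too.

All the bounds are uniform for bounded $(\chi,\tau)$. The same compactness argument and uniqueness show that $u_\alpha$ and $Q$ depend continuously on $(\chi,\tau)$.

\subsection{The structure of the graph}
\begin{lemma}\label{loc}
If $u(z)=0$, then $u=|\Im\int_z^\lambda\sqrt Q|$ near $z$. The two faces along an edge in $\C_+$ have different colors.
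\end{lemma}
\begin{proof}
Let $Q$ vanish to order $r\ge0$ at $z$. A neighborhood of $z$ splits into $r+2$ sectors, and $X+\ii Y=\pm\int_z^\lambda\sqrt Q$ maps each of them onto a half disk in $Y>0$. In this coordinate $(u_X-\ii u_Y)^2=-1$, so $u_X=0$ and $u_Y=\pm1$ almost everywhere. Being subharmonic, $u$ is a convex function of $Y$. It is nonnegative and vanishes at $Y=0$, so $u=Y$. If both sides of an edge had color $\alpha$, then $w_\alpha=-|Y|$ would not be subharmonic.
\end{proof}

Since $u=0$ on $\R$, the lemma gives $Q\ge0$ on $\R$. Inside a face, $\sqrt Q=\pm2\ii\,\partial u$ is holomorphic, so the zeros there have even order. Near $\lambda_j$ the function $u-G$ is harmonic and bounded, so
\begin{equation}\label{res}
Q=-\tfrac14\nu_j^2(\lambda-\lambda_j)^{-2}+\OO\big((\lambda-\lambda_j)^{-1}\big).
\end{equation}
By \eqref{bound} and \eqref{cacc}, $Q=\OO(\lambda^2)$ at infinity. Hence $Q=P/D^2$ with $\deg P\le4m+2$.

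Let $(\chi,\tau)\ne(0,0)$. In a sector where $|\Im\theta|\to\infty$, the function $u-|\Im\theta|$ is harmonic and $\OO(\lambda^{-1})$ by \eqref{bound}. So
\begin{equation}\label{inf}
\sqrt Q=\theta'+\OO(\lambda^{-2})
\end{equation}
in that sector. As $Q$ is rational, this holds in a full neighborhood of infinity, where it defines $h$. Both $u$ and $|\Im h|$ are constant along the level curves of $\Im h$. Near infinity each such curve is unbounded, and $u-|\Im h|\to0$. So $u=|\Im h|$ there, and by Lemma \ref{loc} this identity survives every analytic continuation of $h$. In particular all periods of $dh$ are real on the curve
\[
\Gamma:\quad R^2=\prod_{l=0}^g(\lambda-a_l)(\lambda-a_l^*),\qquad R\sim\lambda^{g+1}\text{ on the first sheet}.
\]
Near infinity only the colors $1$ and $2$ occur, and $Z$ is a finite graph.

If $\tau\neq0$, the two ends of $\R$ border different colors. So there is a real vertex, which is a zero of $P$ of order at least two. If $\tau=0$, then $\deg P\le4m$. In both cases $P$ has at most $4m$ nonreal zeros, and so $g\le2m-1$. This proves Theorem \ref{t1}.

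\section{The genus-$g$ region}\label{sec:asy}
Fix a regular point. The $a_l$ are then simple zeros of $Q$. Below, $K$ and $\mu$ are positive constants that do not depend on $n$.

\subsection{The frame and the phases}
Let $c=\sqrt{c_1/c_2}$ and
\[
\mathbf v_1=(c,0)^{\rm T},\qquad\mathbf v_2=(0,1/c)^{\rm T},\qquad\mathbf v_3=-\mathbf v_1-\mathbf v_2.
\]
Then $\mathbf v_3$ is parallel to $\mathbf c$, and $\epsilon_{\alpha\beta}:=\det(\mathbf v_\alpha,\mathbf v_\beta)=\pm1$ for $\alpha\ne\beta$. On each face of color $\alpha$ choose a smooth vector function $\hat{\mathbf v}$ with $\det(\mathbf v_\alpha,\hat{\mathbf v})=1$ as follows.
\begin{itemize}
\item Near an edge shared with color $\beta$, $\hat{\mathbf v}=\epsilon_{\alpha\beta}\mathbf v_\beta$. Near a real edge, $\hat{\mathbf v}\perp\mathbf v_\alpha$.
\item Near the poles and near infinity, $\hat{\mathbf v}$ is constant.
\item In each sector at a vertex, $\hat{\mathbf v}$ depends only on the argument of the coordinate $X+\ii Y$ of Lemma \ref{loc}. It is constant near the two sides, and constant in the whole sector if its values on the two sides agree.
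\end{itemize}
The admissible values form an affine line, so a partition of unity provides such a function. The first two rules are compatible at infinity because $\mathbf v_1\perp\mathbf v_2$. By the first and third rules, $\hat{\mathbf v}$ is constant in every sector at an inactive vertex other than the $a_l$.

Join $\R$ to the points $a_l$ by disjoint smooth arcs $\Sigma_l^+$ that avoid the poles and the other vertices and cross $Z$ transversally. Near $a_l$, let $\Sigma_l^+$ be a ray inside one sector. Let $\Sigma_l$ be the union of $\Sigma_l^+$ and its mirror image. On the simply connected domain $\Omega=\C_+\setminus\bigcup_l\Sigma_l^+$ we have $\Im h=su$ with $s=\pm1$. The sign $s$ flips across every edge and every cut. In a face of color $\alpha$ define
\[
\mathbf C=\pm(\mathbf v_\alpha,\hat{\mathbf v})\quad\text{where }s=-1,\qquad\mathbf C=\pm(-\hat{\mathbf v},\mathbf v_\alpha)\quad\text{where }s=1.
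\]
Choose the signs so that $\mathbf C=c^{\sigma_3}$ near infinity and $\mathbf C$ is continuous across the edges.

This choice is possible. Continuity across an edge requires the two signs to differ by the factor $\epsilon_{\alpha\beta}$, where $\alpha$ is the color on the side with $s=-1$. A vertex in $\Omega$ has four sectors, and two opposite ones have the same color. So each factor occurs an even number of times around the vertex, and the signs are consistent on $\Omega$.

We have $\det\mathbf C=1$, and $\mathbf C_+=\epsilon_l\,\mathbf C_-\ii\sigma_2$ on $\Sigma_l^+$. The sign $\epsilon_l=\pm1$ is constant along the cut by continuity.

Next we define two scalar functions on $\Omega$. The first is
\[
F=b^{1/2}\ee^{\ii h},\qquad F\ee^{-\ii\theta}\to1\quad\text{as }\lambda\to\infty.
\]
By \eqref{res} it is single-valued and analytic. It has a zero of order $\nu_j$ at $\lambda_j$ if $s=1$ there, and no other zeros.

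For the second, consider the two-sheeted cover of $\C_+$ branched at the $a_l$, with $\Omega$ as its first sheet. Solve the Dirichlet problem with boundary values $-s\log\|\mathbf v_\alpha\|$ on the first sheet, where $\alpha$ is the adjacent color, and the opposite values on the second sheet. The bounded solution is odd under the exchange of sheets. On $\Omega$ it is the real part of an analytic function $\delta$. The boundary value is $\log|c|$ near infinity, so $\delta$ is analytic there, and we normalize it by $\ee^{\delta(\infty)}=c$.

On each cut, $\Im h$ and $\Re\delta$ change sign, and so do $h'$ and $\delta'$. Hence there are real constants $\kappa_l,\omega_l$ with
\begin{equation}\label{phases}
F_+F_-=b\,\ee^{\ii\kappa_l},\qquad\epsilon_l\,\ee^{\delta_++\delta_-}=\ee^{\ii\omega_l}\qquad\text{on }\Sigma_l^+.
\end{equation}

\subsection{Parametrix construction}
Let $\mathbf N$ solve RHP \ref{rh} with $\phi_l=\omega_l-n\kappa_l$. By the appendix, $\mathbf N\in SU(2)$ on $\R$, and $\mathbf N^{\pm1}$ is bounded away from the branch points uniformly in $n$. The outer parametrix is
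\[
\mathbf\Psi^{\rm out}=\mathbf N\mathbf\Lambda\mathbf C^{-1},\qquad\mathbf\Lambda={\rm diag}\big((b/F)^n\ee^{\delta},\,F^n\ee^{-\delta}\big)=b^{n/2}\ee^{(\delta-\ii nh)\sigma_3}.
\]
It has the following properties.
\begin{itemize}
\item It is continuous across the cuts, because by \eqref{phases} the jump of $\mathbf N$ equals $\epsilon_l\mathbf\Lambda_-\ii\sigma_2\mathbf\Lambda_+^{-1}$.
\item Its determinant is $b^n$. It is unitary on $\R$, because there the columns of $\mathbf C$ are orthogonal and have norms $\ee^{\pm\Re\delta}$.
\item The matrix $\mathbf\Psi(\mathbf\Psi^{\rm out})^{-1}$ is analytic at each $\lambda_j$. Indeed, the entry of $\mathbf\Lambda$ that vanishes there belongs to the column $\pm\mathbf v_3$ of $\mathbf C$, so \eqref{psi} applies.
\item Near infinity, $\mathbf\Psi(\mathbf\Psi^{\rm out})^{-1}$ equals $\mathbf T^{[n]}$ times a diagonal matrix $\mathbb I+\OO(\lambda^{-1})$ times $\mathbf N^{-1}$.
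\end{itemize}

\emph{The branch points.} Near $a=a_l$ choose a conformal coordinate $\zeta$, proportional to $n^{2/3}$, with $nu=\frac23|\Re\zeta^{3/2}|$. The three sectors have three different colors. With $\varpi=\ee^{2\pi\ii/3}$, the functions $\varpi^r{\rm Ai}(\varpi^r\zeta)$, $r=0,1,2$, sum to zero, and each one decays in one sector. Let $y_\alpha$ be the one that decays in the sector of color $\alpha$. Since the $\mathbf v_\alpha$ also sum to zero, there is an entire matrix $\mathbf Y(\zeta)$ of determinant one with $\mathbf Y\mathbf v_\alpha={\rm const}\cdot(y_\alpha,y_\alpha')^{\rm T}$.

In each sector one column of $\mathbf Y\mathbf C$ is the decaying solution. The other is the solution that decays in the nearer adjacent sector, plus a bounded multiple of the first. This multiple vanishes near the side of the sector. So the Airy asymptotics give, throughout the slit disk,
\[
\mathbf Y\mathbf C=\zeta^{-\sigma_3/4}\mathbf M\big(\mathbb I+\OO(\zeta^{-3/2})\big)\ee^{-\ii n(h-h(a))\sigma_3}
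\]
with one constant matrix $\mathbf M$. The leading term $\mathbf Y_0$ has the same jump on the cut as $\mathbf C$ and $\mathbf N\mathbf\Lambda$. Thus $\mathbf H=\mathbf N\mathbf\Lambda\mathbf Y_0^{-1}$ is single-valued and $\OO(|\lambda-a|^{-1/2})$, so it is analytic in the disk. Since $h(a)$ is real,
\[
\mathbf H\mathbf Y(\mathbf\Psi^{\rm out})^{-1}=\mathbb I+\OO(n^{-1})
\]
on a fixed annulus around $a$. In the disk we use $\dot{\mathbf\Psi}=\varrho\,\mathbf H\mathbf Y+(1-\varrho)\mathbf\Psi^{\rm out}$, where $\varrho$ is a cutoff that falls from $1$ to $0$ across the annulus.

\emph{The nonreal active vertices.} In a fixed small disk $\Delta$ around such a vertex, one color occupies two opposite sectors, and $\mathbf C$ is constant in the other two. So one column of $\mathbf C$ is constant in $\Delta$, and
\[
\mathbf C=\mathbf C_0(\mathbb I+\psi\,\mathbf J).
\]
Here $\mathbf C_0$ is constant, $\mathbf J$ is a constant strictly triangular matrix, and $\psi$ is a bounded function of the angle. Let $r$ be the distance to the vertex. We multiply $\psi$ by a cutoff in $n^{1/2}r$ that vanishes near $0$ and equals $1$ for $n^{1/2}r\ge1$, and use this modified $\mathbf C$ in $\mathbf\Psi^{\rm out}$.

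Outside the disks around the $a_l$ we set $\dot{\mathbf\Psi}=\mathbf\Psi^{\rm out}$. No local parametrix is needed on the real axis.

\subsection{Error analysis}
Let $\mathcal E=\mathbf\Psi\dot{\mathbf\Psi}^{-1}$. It lies in $SU(2)$ on $\R$, so $\mathcal E(\lambda^*)=\sigma_2\overline{\mathcal E(\lambda)}\sigma_2$ extends it to $\C$. For each $n$ it is bounded, and it is locally Lipschitz off the real vertices. It tends to $\mathbb I$ at infinity and satisfies $\bar\partial\mathcal E=\mathcal E\mathbf W$, where $\mathbf W=-(\bar\partial\dot{\mathbf\Psi})\dot{\mathbf\Psi}^{-1}$ in $\C_+$.

Away from the $a_l$,
\[
\mathbf W=\mathbf N\mathbf\Lambda(\mathbf C^{-1}\bar\partial\mathbf C)\mathbf\Lambda^{-1}\mathbf N^{-1}.
\]
The vector $\bar\partial\hat{\mathbf v}$ is a multiple of $\mathbf v_\alpha$. So $\mathbf C^{-1}\bar\partial\mathbf C$ has a single nonzero entry, in position $(1,2)$ if $s=-1$ and in position $(2,1)$ if $s=1$. In both cases
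\[
\|\mathbf W\|\le K\,|\nabla\hat{\mathbf v}|\,\ee^{-2nu}
\]
wherever $\mathbf C$ was not modified. Hence $\mathbf W$ has compact support and obeys the following bounds.
\begin{itemize}
\item Near an active vertex of order $2p-2$, $\|\mathbf W\|\le Kr^{-1}\ee^{-\mu nr^p}$, where $r$ is the distance to the vertex. Put $r_n=n^{-1/p}$. At a nonreal vertex, $r^{-1}$ may be replaced by $(r+r_n)^{-1}$.
\item On the annuli around the branch points, $\|\mathbf W\|\le K/n$.
\item Elsewhere, $\|\mathbf W\|\le K\ee^{-\mu n}$.
\end{itemize}
In particular $\|\mathbf W\|_{L^1}=\OO(\varepsilon_n)$. The Cauchy-Pompeiu formula gives
\begin{equation}\label{cp}
\mathcal E(\lambda)=\mathbb I+\frac1\pi\iint_\C\frac{\mathcal E(z)\mathbf W(z)}{\lambda-z}\,dA(z).
\end{equation}

\begin{lemma}\label{bdd}
$S_n:=\sup_\C\|\mathcal E\|$ is bounded as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix $L\ge1$. In this proof $K$ does not depend on $L$. We estimate $\mathcal E$ in three parts of $\overline{\C_+}$.

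First let $\lambda$ lie outside the open disks $\Delta$, and outside the disks $r<Lr_n$ around the real active vertices. Rescaling shows that an active vertex at distance $r\ge r_n$ from $\lambda$ contributes at most $KS_nr_n/r$ to \eqref{cp}. So
\[
\|\mathcal E(\lambda)\|\le1+K\big(L^{-1}+o(1)\big)S_n.
\]

Next consider a disk $\Delta$. There $\mathbf W=f\,\mathbf N\mathbf J\mathbf N^{-1}$, with a scalar $f$ such that $|f|\le K(r+r_n)^{-1}\ee^{-\mu nr^2}$. By rescaling, the Cauchy transform $f_1$ of $f$ over $\Delta$ is bounded uniformly in $n$. Since $\bar\partial f_1=f$ and $\mathbf J^2=0$, the matrix $\mathcal E\mathbf N(\mathbb I-f_1\mathbf J)$ is analytic in $\Delta$. The maximum principle gives $\sup_\Delta\|\mathcal E\|\le K\sup_{\partial\Delta}\|\mathcal E\|$.

Finally consider the half disk $r\le2Lr_n$ at a real active vertex. There $nu$ is bounded, so $b^{-n/2}\dot{\mathbf\Psi}$ and its inverse are bounded by a constant $K_L$. The matrix $b^{-n/2}\mathbf\Psi$ is analytic in the half disk. Its norm is at most $K_LS_n$, and it equals $1$ on the diameter by \eqref{psi}. By the two-constants theorem its norm is at most $(K_LS_n)^\varkappa$ for $r\le Lr_n$, with an absolute constant $\varkappa<1$. So $\|\mathcal E\|\le K_L'S_n^\varkappa$ there.

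Altogether,
\[
S_n\le K+K\big(L^{-1}+o(1)\big)S_n+K_L'S_n^\varkappa.
\]
Choose $L$ with $K/L<1/2$. Since $S_n$ is finite, the bound follows.
\end{proof}

By \eqref{cp} and Lemma \ref{bdd},
\[
\Big|q^{[n]}(n\chi,n\tau)-2\ii\lim_{\lambda\to\infty}\lambda\mathbf N_{12}\Big|=2\Big|\lim_{\lambda\to\infty}\lambda\mathcal E_{12}\Big|\le\frac2\pi S_n\|\mathbf W\|_{L^1}=\OO(\varepsilon_n).
\]
The appendix evaluates the limit of $\lambda\mathbf N_{12}$, and Theorem \ref{t2} follows.

\section{The exceptional set}\label{sec:exc}
We prove Theorem \ref{t3}.

\subsection{Stability of generic points}
Near a generic point the degree of $P$ is constant, and its zeros move continuously. Simple zeros stay simple, and zeros off $Z$ stay off $Z$.

It remains to show that a real double zero cannot split into a conjugate pair of simple zeros. Take a small semicircle around it. Only two colors occur on the semicircle, and $Q\ne0$ there. By Lemma \ref{loc} and continuity, the same is true for nearby $(\chi,\tau)$. The third function $u_\alpha$ then vanishes on the boundary of the half disk, hence inside. A simple zero needs all three colors, so there is none in the half disk.

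Thus nearby points are generic, and the colored graph changes by a small isotopy. The cuts, the disks and $\hat{\mathbf v}$ can be chosen with uniform bounds. All constants in section \ref{sec:asy} are then uniform, which proves (a).

\subsection{The measure of the exceptional set}
We may assume $\tau\ne0$. At a point that is not generic, $P$ has a zero $z$ of one of two kinds: a zero of order at least three, or a nonreal double zero with $\Im h(z)=0$.

Fix the multiplicities of the real and the nonreal zeros of $P$, with $g\le2m-1$, and mark $z$. Use the distinct zeros, the poles, $\chi$ and $\tau$ as coordinates. Impose \eqref{res}, \eqref{inf}, the reality of the periods of $dh$, and, for the second kind, $\Im h(z)=0$. These are locally real-analytic equations, so their solution set is a countable union of manifolds. Suppose one of these manifolds projects onto a set of positive measure in the variables $(\chi,\tau,\lambda_1,\dots,\lambda_m)$. By Sard's theorem the projection is a submersion at some point. We show that this is impossible.

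Let a dot denote the derivative along a tangent vector at that point, with $\lambda$ fixed. The function $\Im\dot h$ is single-valued on $\Gamma$. At a zero $z'$ of $Q$ of order $r$,
\begin{equation}\label{var}
\dot h'=\frac{\dot Q}{2\sqrt Q}=\OO\big(|\lambda-z'|^{r/2-1}\big).
\end{equation}
So $\Im\dot h$ is harmonic on $\Gamma$ except over the poles and over infinity. The principal part of $\dot h$ is $\pm\frac\ii2\nu_j\dot\lambda_j/(\lambda-\lambda_j)$ at $\lambda_j$, and $\dot\chi\lambda+\dot\tau\lambda^2$ at infinity. The remaining principal parts follow by symmetry.

The functions $R/D$ and $\lambda R/D$ have principal parts of this form, because $g+1\le2m$. Let $f$ be either of them. Since the projection is a submersion, some tangent vector gives $\dot h$ the principal parts of $f$. Then $\Im(\dot h-f)$ is bounded and harmonic on $\Gamma$, and it vanishes on the real axis near infinity. Hence $\Im\dot h=\Im f$.

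Suppose $z$ has order at least three. Then \eqref{var} gives $f'(z)=0$ for both functions. If $z$ is a branch point, this fails because $(R/D)'$ is unbounded there. Otherwise it forces $R(z)/D(z)=0$, which is false.

Suppose $z$ is of the second kind. Differentiating $\Im h(z)=0$ and using $h'(z)=0$ gives $\Im f(z)=0$ for both functions. Then $R(z)/D(z)\neq0$ and $zR(z)/D(z)$ are both real. This is impossible since $z$ is not real.

So the set of non-generic parameters is null, and Fubini's theorem gives (c).

For (b), recall that $P$ has at most $4m$ nonreal zeros. If $m=1$, no nonreal zero has order three or more. If $m=2$, such a zero $z$ either has order three with $g\in\{0,1\}$, or has order four with $g=-1$. Repeat the argument with the poles fixed, projecting to $(\chi,\tau)$. In the first case take $f=R$, which is $\OO(\lambda^2)$. In the second take $f=\lambda$. In neither case is $f'(z)=0$. This proves (b).

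\section{The genus-two region}\label{sec:two}
\subsection{The time axis}
We prove Theorem \ref{t4}. Let $\chi=0$, $\tau>0$, and write $\lambda=\xi+\ii\eta$. By uniqueness, the reflection $\lambda\mapsto-\lambda^*$ preserves $u_3$ and exchanges $u_1$ with $u_2$. So $u_1=u_2=0$ on the imaginary axis. By \eqref{bound} and the maximum principle, $u_1=0$ in the first quadrant. There $w_3=-w_2$, so $w_3$ is harmonic and equals $\Im h$. Also $P(\lambda)=\tilde P(\lambda^2)$ with $\deg\tilde P=2m+1$.

On the imaginary axis, $Q=u_\eta^2\ge0$ where $u_3>0$, and $Q=-u_\xi^2\le0$ along segments where $u_3=0$. An isolated zero of $u_3$ on this axis is a vertex, because an edge cannot have color $3$ on both sides.

Put $k_0=0$, and call the segment from $\ii k_j$ to $\ii k_{j+1}$ gap $j$, for $0\le j\le m-1$. A gap with $j\ge1$ is in one of three states.
\begin{itemize}
\item \emph{Closed:} $u_3>0$ on the gap. Its minimum is a zero of $Q$ of even order.
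\item \emph{Critical:} $u_3$ has only isolated zeros on the gap. Each is a zero of $Q$ of even order.
\item \emph{Open:} $u_3$ vanishes on a segment. Since $Q>0$ near both poles, $Q$ changes sign at least twice.
\end{itemize}
Above $\ii k_m$ there is a further sign change, by \eqref{inf}. This accounts for at least $2m-1$ zeros of $\tilde P$, and at most two remain. For gap $0$ we distinguish three states by the order of $\tilde P$ at the origin.
\begin{itemize}
\item \emph{Closed:} $\tilde P(0)\ne0$. A real vertex exists, so $\tilde P$ has a positive double zero.
\item \emph{Critical:} $\tilde P$ has a double zero at the origin.
\item \emph{Open:} $\tilde P$ has a simple zero at the origin. Then $Q(\ii\eta)<0$ for small $\eta$, and $Q$ changes sign in the gap.
\end{itemize}
Each state uses two more zeros, so all these counts are exact. Hence the point $(0,\tau)$ is regular, and it is generic if no gap is critical. There is one branch point above $\ii k_m$, one in gap $0$ if it is open, and two in each other open gap. It remains to show that each gap opens exactly once.

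\emph{Monotonicity.} Let $\tilde w_3$ belong to a time $\tilde\tau>\tau$. The function $w_3-\tilde w_3$ is harmonic off the imaginary axis. If it is positive at a point of the axis, then $\tilde u_3>0$ there. So $\tilde w_3$ is harmonic near that point, and the difference is subharmonic. By \eqref{bound},
\begin{equation}\label{w3}
\big|w_3-2\tau|\xi|\eta\big|\le G.
\end{equation}
The maximum principle now gives $w_3\le\tilde w_3$, with strict inequality in the open quadrant. In particular an open gap stays open.

\emph{A critical gap opens at once.} For $j\ge1$, let $z$ be the zero of $u_3$ in the gap. Then $w_3=\OO(|\lambda-z|^2)$ and $\tilde w_3(z)=0$. By Hopf's lemma $\tilde w_3$ grows linearly to the right of $z$. So $z$ is not a vertex at time $\tilde\tau$, and the gap is open.

For $j=0$ we have $w_3=\OO(|\lambda|^3)$. Hopf's lemma in the variable $\lambda^2$ gives $\tilde w_3(r\ee^{\ii\pi/4})\ge\mu r^2$ for small $r$. This rules out the critical state. It also rules out the closed state, in which the origin borders color $3$.

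\emph{Small and large times.} At $\tau=0$ the solution is $(0,0,G)$, so by continuity all gaps are closed for small $\tau$. Now fix a small disk centered at a point $z$ of a gap. If the gap is closed, then $w_3$ is harmonic in this disk and $w_3(z)<0$. By \eqref{w3} and the mean value property, this is impossible for large $\tau$.

The closed and the open states persist under small changes of $\tau$. So there is $\tau_j\in(0,\infty)$ such that gap $j$ is closed for $\tau<\tau_j$, critical at $\tau_j$, and open for $\tau>\tau_j$. Together with Theorem \ref{t3}(a), this proves Theorem \ref{t4}.

\subsection{Two poles}
We prove Theorem \ref{t5}. For $\tau\le\min(\tau_0,\tau_1)$ there is a single branch point $\ii B$ in $\C_+$, with $B>k$. Put $R_1=\sqrt{B^2-1}$ and $R_2=\sqrt{B^2-k^2}$. In the first quadrant, the behavior at the poles and \eqref{inf} give
\begin{equation}\label{g0}
h'=\sqrt{\lambda^2+B^2}\left(2\tau-\frac1{R_1(\lambda^2+1)}-\frac k{R_2(\lambda^2+k^2)}\right),\qquad\tau=\frac1{B^2}\Big(\frac1{R_1}+\frac k{R_2}\Big).
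\end{equation}
Consequently
\[
B\,h'(0)=\Big(\frac1{R_1}-R_1\Big)+\Big(\frac k{R_2}-\frac{R_2}k\Big).
\]
This expression and $\tau$ both decrease strictly in $B$. The expression vanishes exactly at $B^2=1+k^2$, where $\tau=1/k$. This is the time at which the two real zeros of \eqref{g0} merge.

Let $h_*$ be the function defined by \eqref{g0} with $B^2=1+k^2$, real on the positive axis. Then
\[
h_*'=\frac{\lambda^2(2\lambda^2+B^2)\sqrt{\lambda^2+B^2}}{k(\lambda^2+1)(\lambda^2+k^2)}.
\]
For $0\le\eta\le B$ and $\rho=\sqrt{B^2-\eta^2}$, differentiation confirms that
\[
\Im h_*(\ii\eta)=\frac{\eta\rho}k-\frac12\log\left|\frac{\rho+k\eta}{\rho-k\eta}\right|-\frac12\log\left|\frac{k\rho+\eta}{k\rho-\eta}\right|.
\]
This vanishes at $\eta=0$ and $\eta=B$. By the sign of $h_*'(\ii\eta)$, it is negative on $(0,1)$ and on $(k,B)$. Its maximum on $(1,k)$ is taken at $\eta=\rho=B/\sqrt2$, and it equals $\Xi(k)$.

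\emph{The case $\Xi(k)>0$.} Suppose $\tau_0\le\tau_1$. At time $\tau_0$ the genus is zero and $h'(0)=0$, so $h=h_*$. Then $w_3=\Im h_*$ is positive at a point of the imaginary axis, where $w_3=-u_3\le0$. This contradiction shows that $\tau_1<\tau_0$. At time $\tau_1$ the genus is zero and gap $0$ is closed, so $h'(0)<0$. Hence $B^2>1+k^2$ and $\tau_1<1/k$. By Theorems \ref{t4} and \ref{t3}(a), the segment $\tau_1<\tau<\tau_0$ lies in an open region of genus two.

\emph{The case $\Xi(k)\le0$.} In the first quadrant set $u_1=0$, $u_2=\max(\Im h_*,0)$ and $u_3=\max(-\Im h_*,0)$. Extend these by the reflection that exchanges $u_1$ and $u_2$. Below $\ii B$ on the imaginary axis, $\Im h_*\le0$ and its normal derivative vanishes, so it continues evenly. Above $\ii B$ it vanishes and has a positive normal derivative, so it continues oddly. Thus the $w_\alpha$ are subharmonic off finitely many points, and these are removable by continuity.

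The triple therefore solves Problem \ref{pb} at $\tau=1/k$. Gap $0$ is critical, so $\tau_0=1/k$. Gap $1$ is closed if $\Xi(k)<0$ and critical if $\Xi(k)=0$. Theorem \ref{t5} follows.

\appendix
\section{Exact solution of RHP \ref{rh} in terms of the theta function}
This construction is standard \cite{KoS,BT1}, and we include it to fix the normalization. For the facts about theta functions see \cite{FK}.

Let $g\ge0$. For $1\le l\le g$, let the $l$-th $b$-cycle on $\Gamma$ run from $\Sigma_0$ to $\Sigma_l$ on the first sheet and return on the second. Let the $l$-th $a$-cycle encircle $\Sigma_l$, oriented so that the basis is canonical. Let $\mathbf A$ be the Abel map based at $a_0$, normalized by unit $a$-periods. Let $\mathbf B$ be the period matrix and $\mathbf K$ the vector of Riemann constants. Put $\mathbf A_\infty=\mathbf A(\infty_+)$, where $\infty_+$ lies on the first sheet, and
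\[
\Theta(\mathbf y)=\sum_{\mathbf j\in\mathbb Z^g}\ee^{\pi\ii\,\mathbf j\cdot\mathbf B\mathbf j+2\pi\ii\,\mathbf j\cdot\mathbf y},\qquad\gamma(\lambda)=\prod_{l=0}^g\Big(\frac{\lambda-a_l}{\lambda-a_l^*}\Big)^{1/4}=1-\frac{\ii}{2\lambda}\sum_l\Im a_l+\OO(\lambda^{-2}).
\]
On $\Sigma_l$ we have $\gamma_+=\ii\gamma_-$. Modulo $\mathbb Z^g$, the sum $\mathbf A_++\mathbf A_-$ equals $0$ on $\Sigma_0$ and $\mathbf B\mathbf e_l$ on $\Sigma_l$.

The function $\gamma^2$ is meromorphic of degree $g+1$ on $\Gamma$ and odd under the exchange of sheets. So $1+\gamma^2$ has the zero divisor $\infty_-+\mathcal D$, where $\mathcal D$ has degree $g$ and contains neither of $\infty_\pm$. It also contains no pair of points exchanged by the sheets, so it is nonspecial. Put $\mathbf d=-\mathbf A(\mathcal D)-\mathbf K$. By Riemann's theorem, $\Theta(\mathbf A+\mathbf d)$ has the zero divisor $\mathcal D$. Define
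\[
f(\mathbf y)=\frac{\Theta(\mathbf y+\mathbf d+\mathbf z)}{\Theta(\mathbf y+\mathbf d)},\qquad\mathbf r=\Big(\frac{\gamma+\gamma^{-1}}2f(\mathbf A),\ \ \ee^{\ii\phi_0}\frac{\gamma-\gamma^{-1}}{2\ii}f(-\mathbf A)\Big).
\]
The row $\mathbf r$ has no poles. It satisfies the jump condition of RHP \ref{rh}, because $f(\mathbf y+\mathbf B\mathbf e_l)=\ee^{-2\pi\ii z_l}f(\mathbf y)$.

We claim that $f(\mathbf A_\infty)\ne0$ for real $\mathbf z$. Otherwise, by the theorems of Riemann and Abel, there is a nonzero multivalued function with the multipliers of $f(\mathbf A)$, poles at most at $\mathcal D$, and a zero at $\infty_+$. Using it in place of $f(\mathbf A)$ gives a nonzero row $\mathbf r$ that satisfies the jumps and vanishes at infinity. The jumps are unitary, so $\mathbf r(\lambda)\mathbf r(\lambda^*)^\dagger$ is entire, and hence zero. Then $\mathbf r=0$ on $\R$, a contradiction. This is the vanishing lemma argument of \cite{Zh}.

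Take $\mathbf r/f(\mathbf A_\infty)$ as the first row of $\mathbf N$, and define the second by $\mathbf N(\lambda^*)=\sigma_2\overline{\mathbf N(\lambda)}\sigma_2$. This solves RHP \ref{rh}. Liouville's theorem gives $\det\mathbf N=1$ and uniqueness, and so $\mathbf N\in SU(2)$ on $\R$. The phases range over a compact torus, so the bounds on $\mathbf N$ are uniform in them. Finally,
\[
2\ii\lim_{\lambda\to\infty}\lambda\mathbf N_{12}=-\ii\,\ee^{\ii\phi_0}\Big(\sum_l\Im a_l\Big)\frac{f(-\mathbf A_\infty)}{f(\mathbf A_\infty)},
\]
which is the leading term of \eqref{main}.

\begin{thebibliography}{99}
\bibitem{Be} M. Bertola, Boutroux curves with external field: equilibrium measures without a minimization problem, arXiv:0705.3062.
\bibitem{BT1} M. Bertola and A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Comm. Math. Phys., 354 (2017); arXiv:1601.00875.
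\bibitem{BT2} M. Bertola and A. Tovbis, Dirichlet energy and focusing NLS condensates of minimal intensity, arXiv:2412.19373.
\bibitem{BB} D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schr\"odinger equation, J. Nonlinear Sci., 29 (2019), 2185--2229.
\bibitem{BBW} D. Bilman, R. Buckingham, and D.-S. Wang, Far-field asymptotics for multiple-pole solitons in the large-order limit, J. Differential Equations, 297 (2021), 320--369.
\bibitem{BLM} D. Bilman, L. Ling, and P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlev\'e-III hierarchy, Duke Math. J., 169 (2020), 671--760.
\bibitem{BM} D. Bilman and P. D. Miller, Extreme superposition: high-order fundamental rogue waves in the far-field regime, arXiv:2103.00337.
\bibitem{CTV} M. Conti, S. Terracini, and G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, Indiana Univ. Math. J., 54 (2005), 779--815.
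\bibitem{DVZ} P. Deift, S. Venakides, and X. Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann-Hilbert problems, Int. Math. Res. Not., (1997), 285--299.
\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems, Ann. of Math., 137 (1993), 295--368.
\bibitem{FK} H. M. Farkas and I. Kra, Riemann Surfaces, 2nd ed., Springer, 1992.
\bibitem{GS} M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, Publ. Math. IH\'ES, 76 (1992), 165--246.
\bibitem{GLL} B. Guo, L. Ling, and Q. P. Liu, Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E, 85 (2012), 026607.
\bibitem{GW} S. Gupta and M. Wolf, Quadratic differentials, half-plane structures, and harmonic maps to graphs, arXiv:1505.02939; Meromorphic quadratic differentials and measured foliations on a Riemann surface, arXiv:1612.08043.
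\bibitem{KR} S. Kamvissis and E. A. Rakhmanov, Existence and regularity for an energy maximization problem in two dimensions, J. Math. Phys., 46 (2005), 083505.
\bibitem{KNPS} L. Katzarkov, A. Noll, P. Pandit, and C. Simpson, Harmonic maps to buildings and the WKB problem, Comm. Math. Phys., 336 (2015), 853--903.
\bibitem{KoS} V. Kotlyarov and D. Shepelsky, Planar unimodular Baker-Akhiezer function for the nonlinear Schr\"odinger equation, Ann. Math. Sci. Appl., 2 (2017), 343--384.
\bibitem{KS} A. Kuijlaars and G. Silva, S-curves in polynomial external fields, arXiv:1311.7026.
\bibitem{LZ} L. Ling and X. Zhang, Large order breathers of the nonlinear Schr\"odinger equation, arXiv:2205.14359.
\bibitem{LZ2} L. Ling and X. Zhang, On the large-order asymptotics of Kuznetsov-Ma breathers, arXiv:2212.14348.
\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res. Pap., (2006), 48673.
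\bibitem{Ol} E. Olmedilla, Multiple pole solutions of the non-linear Schr\"odinger equation, Phys. D, 25 (1987), 330--346.
\bibitem{Sch} C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation, Nonlinearity, 30 (2017), 2930.
\bibitem{Wo} M. Wolf, On the existence of Jenkins-Strebel differentials using harmonic maps from surfaces to graphs, arXiv:dg-ga/9406003.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP, 34 (1972), 62--69.
\bibitem{Zh} X. Zhou, The Riemann-Hilbert problem and inverse scattering, SIAM J. Math. Anal., 20 (1989), 966--986.
\end{thebibliography}

\end{document}
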